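\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Delzant's $T$-invariant and hyperbolic area]
{Delzant's $T$-invariant, hyperbolic area and one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kapovich and Schupp proved that a one-relator group with a random relator
of length $n$ has Delzant $T$-invariant at least a constant multiple of
$n/\log n$. We give a short proof by comparing two areas in a negatively
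curved $2$-complex. It uses neither isomorphism rigidity nor Kolmogorov
complexity, and it gives an explicit bound for each individual relator.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$T$-invariant} $T(G)$ of a finitely presentable group $G$, due to
Delzant~\cite{De}, is the least value of
\[
\ell(\Pi):=\sum_{r\in R}\max\{|r|-2,0\}
\]
over all finite presentations $\Pi=\langle X\mid R\rangle$ of $G$. It counts
the triangles needed to build a $2$-complex with fundamental group $G$. The
invariant is additive under free products~\cite{De} and is a basic tool in
the study of accessibility~\cite{DP}. Any one presentation bounds it from
above, whereas a lower bound has to deal with all presentations at once.

Let $F=F(a_1,\dots,a_k)$, and for $r\in F$ put
$G_r:=\langle a_1,\dots,a_k\mid r\rangle$. Our purpose is to give a simple
proof of the main theorem of Kapovich and Schupp~\cite{KS}.

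\begin{theor}\label{A}
Let $k\ge 2$ and $M=\frac1{10}\log_2(2k-1)$. For every $0<\epsilon<1$ there
is $n_1$ such that, for each $n\ge n_1$, the inequality
\[
T(G_r)\log_2T(G_r)\ge M|r|
\]
holds for a proportion at least $1-\epsilon$ of the cyclically reduced words
$r\in F$ of length $n$.
\end{theor}

In the statement given in \cite{KS} the constant $M$ is unspecified and may
depend on $\epsilon$. We derive Theorem~\ref{A} from an inequality that
involves no randomness. Call a cyclically reduced word $r$ of length $n$
\emph{$m$-nonrepeating} if the $2n$ subwords of length $m$ of the cyclic
words $r$ and $r^{-1}$ are pairwise distinct. This is a small cancellation
condition.

\begin{theor}\label{B}
Let $m\ge2$. If $r$ is $m$-nonrepeating and $G_r$ is not free, then
\[
T(G_r)\ge\frac{|r|}{\pi m}-2.
\]
\end{theor}

A random word of length $n$ satisfies the hypotheses with $m$ of order
$\log n$. The resulting bound has the correct order of magnitude, as the
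familiar dictionary method of data compression shows.

\begin{obs}
For fixed $k$ and all $r$ of length $n$ we have $T(G_r)=O(n/\log n)$.
\end{obs}

\begin{proof}
For large $n$ let $h=\lfloor\frac12\log_{2k}n\rfloor$. Add a generator for
each word of length between $2$ and $h$, defined from a shorter word and a
letter by a relator of length three. There are at most $2\sqrt n$ of these,
and $r$ can now be written with $\lceil n/h\rceil$ letters.
\end{proof}

The proof of Theorem~\ref{A} in \cite{KS} reconstructs $r$ from a short
initial segment of $r$ and an arbitrary presentation of $G_r$, and then
estimates the Kolmogorov complexity of $r$. The last step can be replaced by
a count of presentations, but the difficulty lies in the reconstruction. It
depends on the isomorphism rigidity theorem of Kapovich, Schupp and
Shpilrain~\cite{KSS}. That theorem in turn combines the Nielsen uniqueness
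theorem of \cite{KS0}, proved by the Arzhantseva--Ol'shanskii method, a large
deviation analysis of Whitehead's algorithm, and Magnus' theorem on normal
closures. Kapovich's recent extension of rigidity to several
relators~\cite{Ka} retains the first two of these ingredients and adds
geodesic currents.

Our argument never has to decide when two one-relator groups are isomorphic.
We realize $G_r$ as the fundamental group of a negatively curved complex with
one large face, of area at least $|r|/m-2\pi$, whose removal leaves a complex
with free fundamental group. Any presentation $\Pi$ of $G_r$ can be mapped to
this complex with area at most $\pi\ell(\Pi)$. If $\ell(\Pi)$ is small, the
map misses a point of the large face, and so $G_r$ is free. The results that
we quote are classical: the link condition, Reshetnyak's majorization theorem
and, only in order to see that a random $G_r$ is not free, two facts of
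Whitehead.

Both geometric ideas come from earlier work. Bounding the area of a
straightened presentation complex by $\pi\ell(\Pi)$ is Cooper's
method~\cite{Co} for hyperbolic $3$-manifolds. White~\cite{White} and Agol
and Liu~\cite{AL} played this bound against the large area of a meridian disc
of a Margulis tube. The idea of making a small cancellation complex
negatively curved, by folding its faces together along pieces, is due to
Gromov~\cite{Gr} and was worked out by Martin~\cite{Ma} and Brown~\cite{Br}.
Our complex is a variant of Brown's, who also estimates its area. We construct
it from scratch and index its cells by subwords, which makes the links easy to
read off. The contribution of this paper is to combine the two ideas into
Theorem~\ref{B}. In a related direction, Heuer and L\"oh~\cite{HL} showed
that the simplicial volume of $G_r$ has order $n/\log n$ for random
$r\in[F,F]$. We do not reprove the second theorem of \cite{KS}, which counts
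isomorphism types.

\section{Hyperbolic area and presentations}

Let $Y$ be a finite connected complex made of convex hyperbolic polygons and
segments, glued by isometries. The \emph{link} of a vertex $y$ is a metric
graph. It has a node for each end of an edge at $y$ and an arc for each corner
of a face at $y$, the length of the arc being the angle of the corner. We call
$Y$ \emph{negatively curved} if every embedded cycle in every link has length
at least $2\pi$. We use two standard facts.

\begin{prop}[{\cite[II.4.1, II.5.2, II.5.6]{BH}}]\label{prop:link}
The universal cover of a negatively curved complex is a complete
$\mathrm{CAT}(-1)$ space.
\end{prop}

\begin{prop}[{\cite{Re}; see \cite[Chapter 9]{AKP}}]\label{prop:resh}
Let $\gamma$ be a closed rectifiable curve in a complete $\mathrm{CAT}(-1)$
space $Z$. There are a compact convex set $C\subset\mathbb H^2$, possibly a
segment or a point, and a $1$-Lipschitz map $C\to Z$ that takes the boundary
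curve of $C$ to $\gamma$, preserving arc length.
\end{prop}

\begin{lem}\label{lem:area}
Let $P$ be a face of a negatively curved complex $Y$, and let $G=\pi_1(Y)$.
If $\pi T(G)<\Area(P)$, then $G$ embeds in $\pi_1(Y-\Int P)$.
\end{lem}

\begin{proof}
Let $K$ be the presentation complex of a presentation $\Pi$ of $G$ with
$\ell(\Pi)=T(G)$. We construct a map $f:K\to Y$ inducing an isomorphism of
fundamental groups. Send the vertex of $K$ to a base vertex of $Y$. Send each
edge to the loop, in the corresponding homotopy class, that lifts to a
geodesic segment of the universal cover $\widetilde Y$.

The boundary of a $2$-cell with a relator of length $s$ then lifts to a closed
curve in $\widetilde Y$ made of $s$ geodesic segments. Extend $f$ over the
cell using the map $C\to\widetilde Y$ of Proposition~\ref{prop:resh}. An arc
of $\partial C$ corresponding to one of the segments is straight: its length
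equals the distance between the images of its ends, which is at most the
distance between its ends. So $C$ is a convex hyperbolic polygon with at most
$s$ sides, and $\Area(C)\le\pi\max\{s-2,0\}$.

A $1$-Lipschitz map does not increase area, that is, two-dimensional Hausdorff
measure. Hence $f(K)$ has area at most $\pi\ell(\Pi)<\Area(P)$, and $f$ misses
a point $p\in\Int P$. Thus the isomorphism $f_*$ factors through
$\pi_1(Y-\{p\})\cong\pi_1(Y-\Int P)$.
\end{proof}

\section{A negatively curved complex of subwords}\label{sect:complex}

\begin{conv}
A \emph{letter} is one of $a_1^{\pm1},\dots,a_k^{\pm1}$. For a cyclically
reduced word $r$ and integers $i\le j$, let $r[i,j]$ be the word formed by the
letters of $r$ in positions $i+1,\dots,j$, taken modulo $|r|$. We shall often
use the fact that a nonempty reduced word is different from its inverse.

In this section $r$ is an $m$-nonrepeating word of length $n>6m$, with
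$m\ge2$.
\end{conv}

We begin with a star in the hyperbolic plane. Since $n>6m$, the equation
\[
\cosh\rho=\frac1{2\sin(\pi m/n)}
\]
defines a number $\rho>0$. Take a circle of radius $\rho$ with centre $o$,
equally spaced points $t_i$ on it, where $i\in\mathbb Z/n$, and the tangent
lines $L_i$ at these points. For $1\le d\le m$ we have
$\cosh\rho\,\sin(\pi d/n)\le\frac12$. By the trigonometry of a right triangle
with leg $ot_i$ and angle $\pi d/n$ at $o$, the lines $L_i$ and $L_{i+d}$
therefore meet, and the angle $\varphi_d$ between them that faces the circle
satisfies $\cos(\varphi_d/2)=\cosh\rho\,\sin(\pi d/n)$. Hence
\begin{equation}\label{eq:angle}
\varphi_d\ge2\pi/3\qquad(1\le d\le m).
\end{equation}
The lines bound a regular $n$-gon $P$ circumscribed about the circle, so
\begin{equation}\label{eq:area}
\Area(P)\ge2\pi(\cosh\rho-1)\ge\frac nm-2\pi.
\end{equation}

Put $x_{i,j}=L_i\cap L_{j-m}$ for $0\le j-i<m$, and $x_{i,i+m}=t_i$. Let $D$
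be the star bounded by the closed zigzag
$x_{0,0},x_{0,1},x_{1,1},x_{1,2},\dots,x_{n,n}$. In the Klein model centred at
$o$, this is the ordinary star obtained by extending the sides of a regular
Euclidean $n$-gon. The lines cut $D$ into $P$ and convex \emph{tiles}
$Q_{i,j}$, where $2\le j-i\le m$ and $Q_{i,j}$ has consecutive vertices
\[
x_{i,j},\quad x_{i,j-1},\quad x_{i+1,j-1},\quad x_{i+1,j}.
\]
When $j-i=m$ the tile is a triangle, and $x_{i,j}$ is the midpoint of the side
that it shares with $P$. See Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.1cm,y=0.8cm,font=\small]
\begin{scope}
\clip (-0.4,-0.1) rectangle (4.4,4);
\fill[gray!15] (-0.4,3) rectangle (4.4,4);
\foreach \i in {-2,...,6} {\draw (\i-1.5,3)--(\i,0)--(\i+1.5,3);}
\draw (-0.4,3)--(4.4,3);
\end{scope}
\foreach \i in {0,...,4}
  {\fill (\i,0) circle (1.3pt); \node[below] at (\i,0) {$x_{\i,\i}$};}
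\foreach \p in {1.5,2,2.5} {\fill (\p,3) circle (1.3pt);}
\node[above] at (1.5,3) {$x_{0,3}$};
\node[above] at (2,3) {$x_{0,4}$};
\node[above] at (2.5,3) {$x_{1,4}$};
\node at (3.8,3.5) {$P$};
\node at (1,1) {$ab$}; \node at (2,1) {$bc$}; \node at (3,1) {$cd$};
\node at (1.5,2) {$abc$}; \node at (2.5,2) {$bcd$};
\node at (2,2.65) {$abcd$};
\end{tikzpicture}
\caption{A schematic picture of part of $D$, with the labels of some tiles,
for $m=4$ and $r[0,4]=abcd$.}\label{fig}
\end{figure}

We label $D$ by words. If $w=r[i,j]$, then, whenever these cells exist,
\begin{itemize}
\item the vertex $x_{i,j}$ and the tile $Q_{i,j}$ get the label
$\{w,w^{-1}\}$;
\item the edge from $x_{i,j}$ to $x_{i,j-1}$ gets the label $w$;
\item the edge from $x_{i,j}$ to $x_{i+1,j}$ gets the label $w^{-1}$.
\end{itemize}
The rotations and reflections of $D$ act on indices by $(i,j)\mapsto(i+s,j+s)$
and $(i,j)\mapsto(s-j,s-i)$. So two edges, or two tiles, with the same label
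are matched by an isometry that preserves the labels of all their vertices and
edges. It is unique, because the two ends of an edge have different labels and
because $w\ne w^{-1}$.

\begin{defn}
Let $Y$ be the complex obtained from $D$ by identifying vertices with equal
labels, edges with equal labels and tiles with equal labels. Its cells are $P$
together with vertices $y_w=y_{w^{-1}}$, edges $e_w$ and tiles
$Q_w=Q_{w^{-1}}$, named after their labels. The empty word labels the base
vertex $y_1$. For a generator $a$, the edges $e_a$ and $e_{a^{-1}}$ form a
loop at $y_1$, which we call $a$. If a generator does not occur in $r^{\pm1}$,
we add a loop for it at $y_1$.
\end{defn}

\begin{lem}\label{lem:pi}
We have $\pi_1(Y-\Int P)\cong F$ and $\pi_1(Y)\cong G_r$.
\end{lem}

\begin{proof}
Remove $\Int P$ and collapse the tiles $Q_w$ in order of decreasing $|w|$.
When $Q_w$ is reached, the interior of the path
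$e_w\cup e_{w^{-1}}$ through $y_w$ meets no other remaining tile or edge. So
we can push this path across $Q_w$ onto the other two sides. This deformation
retracts $Y-\Int P$ onto the bouquet of the loops $a_1,\dots,a_k$. In
$D-\Int P$ the curve $\partial P$ is homotopic to $\partial D$, whose image in
the bouquet reads $r$.
\end{proof}

\begin{lem}\label{lem:curv}
The complex $Y$ is negatively curved.
\end{lem}

\begin{proof}
We examine the link of $y_w$. If $|w|=m$, then $y_w$ comes from a single point
$t_i$, since $r$ is $m$-nonrepeating, and its link is a circle of length
$2\pi$. Two cases remain.

\smallskip\noindent{\bf Case 1.} Suppose that $w$ is empty. The corners at
$y_1$ are the tips of the tiles $Q_{ab}$, where $a,b$ are letters, and the tip
of $Q_{ab}$ joins $e_{a^{-1}}$ to $e_b$. These two edges are distinct, and
they determine the tile. Hence the link has no loops or multiple arcs. By
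\eqref{eq:angle} each cycle has length at least $3\varphi_m\ge2\pi$.

\smallskip\noindent{\bf Case 2.} Suppose that $0<|w|<m$, and put
$\varphi=\varphi_{m-|w|}$. A vertex of $D$ over $y_w$ corresponds to an
occurrence of $w$ in one of the cyclic words $r^{\pm1}$, say between letters
$a$ and $b$. Two of the lines cross at this vertex and form the following
corners.
\[
\begin{array}{l|ll|c}
\text{face}&\multicolumn{2}{c|}{\text{edges}}&\text{angle}\\ \hline
Q_w&e_{w^{-1}}&e_w&\varphi\\
Q_{wb}&e_{w^{-1}}&e_{wb}&\pi-\varphi\\
Q_{aw}&e_{w^{-1}a^{-1}}&e_w&\pi-\varphi\\
Q_{awb}&e_{w^{-1}a^{-1}}&e_{wb}&\varphi
\end{array}
\]
The first row is absent if $|w|=1$, and the face in the last row is $P$ if
$|w|=m-1$.

Every corner joins an edge whose label begins with $w^{-1}$ to one whose label
begins with $w$. So the link is bipartite. It has no multiple arcs, since the
two edges determine the corner in $Y$. For a tile, they determine its label
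and the position of $w$ in that label. For $P$, the word $wb$ has length $m$
and so occurs only once. Thus an embedded cycle has either four arcs or at
least six.

Call the arcs of length $\pi-\varphi$ \emph{short}; by \eqref{eq:angle} we
have $\pi-\varphi<\varphi$. A short arc has exactly one end in
$\{e_w,e_{w^{-1}}\}$, so an embedded cycle has at most four short arcs. A
cycle with four arcs has at most two, because if it contains both $e_w$ and
$e_{w^{-1}}$ then they are consecutive on it. Hence every embedded cycle has
two arcs of length $\varphi$ and at least two further arcs. Its length is at
least $2\varphi+2(\pi-\varphi)=2\pi$.
\end{proof}

\section{Generic cyclically reduced words}

\begin{conv}\label{conv:prob}
In this section $k\ge2$ is fixed, $n$ is large and $r$ is a uniformly random
cyclically reduced word of length $n$. A uniformly random reduced word is
generated letter by letter, with $2k-1$ equally likely choices at each step
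after the first. At least $2k-2$ choices of the last letter make it cyclically
reduced. So the probability of any event for $r$ is at most $3/2$ times its
probability for a random reduced word.
\end{conv}

The two estimates that we need are standard, and we include their proofs.

\begin{lem}\label{lem:rep}
Let $m=\lceil3\log_{2k-1}n\rceil$. Then $r$ is $m$-nonrepeating with
probability at least $1-\frac3{2n}$.
\end{lem}

\begin{proof}
We must exclude fewer than $n^2$ events of the form
$r[i,i+m]=r[j,j+m]^{\pm1}$ with $i\not\equiv j\pmod n$. The distribution of
$r$ is invariant under cyclic permutation, so in estimating one of them we may
take $i=0$ and $1\le j\le n/2$. Then $j+m\le n$. If the sign is negative, the
two subwords cannot overlap, as their overlap would be its own inverse. For
either sign, therefore, each of the $m$ letters of $r[j,j+m]$ is prescribed by
an earlier letter of $r$. The event has probability at most
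$\frac32(2k-1)^{-m}\le\frac32n^{-3}$.
\end{proof}

An element of $F$ is \emph{primitive} if it belongs to a basis. The
\emph{Whitehead graph} of a cyclically reduced word has the $2k$ letters as
vertices, and an edge from $a^{-1}$ to $b$ for each two-letter subword $ab$ of
the cyclic word.

\begin{prop}[Whitehead]\label{prop:wh}
Let $u\in F$ be nontrivial and cyclically reduced.
\begin{enumerate}
\item If $G_u$ is free, then $u$ is primitive
\cite[Proposition II.5.10]{LS}.
\item If $u$ is primitive, then its Whitehead graph is disconnected or has a
cut vertex \cite{Wh,HW}.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:free}
The probability that $G_r$ is free tends to zero exponentially fast.
\end{lem}

\begin{proof}
If $r$ contains every reduced two-letter word, then any two vertices of its
Whitehead graph are adjacent, and $G_r$ is not free by
Proposition~\ref{prop:wh}. Cut a random reduced word into blocks of three
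letters. Whatever the earlier blocks are, the next one ends in a given reduced
word $ab$ with probability at least $(2k)^{-3}$. So $r$ omits some such word
with probability at most
$\frac32(2k)^2\big(1-(2k)^{-3}\big)^{\lfloor n/3\rfloor}$.
\end{proof}

\section{The $T$-invariant of one-relator groups}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $n=|r|$ and suppose that $T(G_r)<\frac n{\pi m}-2$. Then $n>2\pi m>6m$, so
Lemmas~\ref{lem:pi} and~\ref{lem:curv} provide a negatively curved complex $Y$
with fundamental group $G_r$. By \eqref{eq:area} we have
$\pi T(G_r)<\Area(P)$. By Lemma~\ref{lem:area} the group $G_r$ embeds in
$\pi_1(Y-\Int P)\cong F$. Hence it is free, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $m=\lceil3\log_{2k-1}n\rceil$. By Lemmas~\ref{lem:rep} and~\ref{lem:free}
and Theorem~\ref{B}, all but a proportion $O(1/n)$ of the cyclically reduced
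words $r$ of length $n$ satisfy
\[
T(G_r)\ge\frac n{\pi m}-2
=(1+o(1))\,\frac{\log_2(2k-1)}{3\pi}\cdot\frac n{\log_2n}.
\]
For these words $\log_2T(G_r)\ge(1-o(1))\log_2n$, and so
\[
T(G_r)\log_2T(G_r)\ge(1-o(1))\,\frac{\log_2(2k-1)}{3\pi}\,n.
\]
Since $3\pi<10$, the right side is at least $Mn$ for all large $n$.
\end{proof}

\begin{rem}
Kapovich and Schupp expected Theorem~\ref{A} to hold for any fixed number $q$
of relators. They proposed to deduce this from their Stability Conjecture,
which has since been proved in \cite{Ka}. The argument above gives it
directly, with the same $M$.

Let $G$ be defined by $q$ independent random cyclically reduced words of
length $n$, and keep the same $m$. Two given subwords of length $m$ from
different relators agree with probability at most $\frac32(2k-1)^{-m}$. So
with probability $1-O(1/n)$ all $2qn$ such subwords are distinct. Glue $q$
copies of $D$ according to their labels. The proofs of Lemmas~\ref{lem:pi}
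and~\ref{lem:curv} are unchanged. If $T(G)<\frac n{\pi m}-2$, the map of
Lemma~\ref{lem:area} misses a point in each copy of $P$, and $G$ is free.

In that case the kernel of $F\to G$ contains a primitive element $u$, by a
theorem of Nielsen \cite[Proposition I.2.12]{LS}, and we may take $u$
cyclically reduced. The presentation satisfies $C'(1/6)$, so by Greendlinger's
lemma \cite[Section V.4]{LS} the word $u$ contains more than half of a cyclic
permutation of a relator or its inverse. By the estimate in
Lemma~\ref{lem:free}, outside an event of exponentially small probability each
of these $2qn$ halves contains every reduced two-letter word. This contradicts
Proposition~\ref{prop:wh}(2).
\end{rem}

\end{document}
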